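\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbis}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\cc}{^*_c}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Trees of cylinders and fixed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guirardel and Levitt showed that the tree of cylinders $T_c$ of a $G$-tree $T$ is determined by the deformation space of $T$, and is functorial. We give a short proof. The vertices of $T_c$ are viewed as fixed sets of families of subgroups, and the map induced by $f$ is simply $P\mapsto f(P)$. We then recover the applications to canonical splittings. The compatibility theorem for CSA groups, previously deduced from the structure of flexible JSJ vertices, is obtained by a dimension count in $\Hom(G,\Q)$.
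\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A finitely generated group $G$ usually has many JSJ splittings. What they share is their \emph{deformation space} \cite{For}: their Bass-Serre trees have the same elliptic subgroups. To study automorphisms of $G$ one would rather have a single invariant tree, such as the one found by Bowditch for one-ended hyperbolic groups \cite{Bow1}.

Guirardel and Levitt \cite{GL} extract such a tree from a deformation space. Fix a family $\cale$ of subgroups with an \emph{admissible} equivalence relation (Definition \ref{adm}), and a tree $T$ with edge stabilizers in $\cale$. Edges with equivalent stabilizers form subtrees called \emph{cylinders}, and the \emph{tree of cylinders} $T_c$ records how these meet. Our first aim is a simpler proof of the main theorem of \cite{GL}. As in its precise form there (Corollary 4.10 and Proposition 4.11), trees are minimal.

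\begin{thmbis}[{\cite[Theorem 1]{GL}}]\label{main}
Two $\cale$-trees in the same deformation space have canonically isomorphic trees of cylinders.

More generally, an equivariant map $f:T\to T'$ between $\cale$-trees induces an equivariant cellular map $f_c:T_c\to T'_c$. This map is independent of $f$, and one has $\id_c=\id$ and $(g\circ f)_c=g_c\circ f_c$.
\end{thmbis}

Two proofs are written in \cite{GL}. The first gives only invariance. It embeds $T_c$ into a graph built from maximal elliptic subgroups, and recognizes the image through segments of length 5. The second defines $f_c$ case by case, after studying the components of the union of the cylinders that $f$ collapses.

We attach to each equivalence class $\calc\subset\cale$ the set $\Fix_T(\calc)$ of points fixed by some group of $\calc$, whether or not $\calc$ contains an edge stabilizer. Vertices of $T_c$ of both types are then intersections $\Fix_T(\Sigma)$ of such sets, and adjacency is inclusion. We prove
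$$f(\Fix_T(\Sigma))=\Fix_{T'}(\Sigma),$$
and check with one half-tree that this is a vertex of $T'_c$. The left side is visibly functorial and preserves inclusions. The right side does not involve $f$. The theorem follows, with no auxiliary graph and no case-by-case definition.

The closest earlier argument is the second proof in \cite{GL}. We keep its starting point, observation $(*)$ below, and the description of $f_c$ by fixed points at the end of that proof suggested our definition.

\medskip

The applications in \cite{GL} concern three settings.

\begin{itemize}
\item (Example A) $G$ is hyperbolic relative to $H_1,\dots,H_n$, with $n\ge0$, and trees are required to make each $H_i$ elliptic. A subgroup is \emph{elementary} if it is virtually cyclic or conjugate into some $H_i$. We take for $\cale$ the infinite elementary subgroups, with $A\sim B$ when $\grp{A,B}$ is elementary.
\item (Example B) $G$ is torsion-free and CSA: its maximal abelian subgroups are malnormal. We take the non-trivial abelian subgroups, with $A\sim B$ when they commute.
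\item (Example C) $G$ is torsion-free, and its non-trivial elements have abelian centralizers. We take the infinite cyclic subgroups, with $A\sim B$ when they are commensurable.
\end{itemize}

Let $T\cc$ be the result of collapsing the edges of $T_c$ whose stabilizer lies outside $\cale$. In Example A, ``one-ended'' will mean one-ended relative to the $H_i$'s.

\begin{thmbis}[{\cite[Theorems 2 and 3]{GL}}]\label{space}
Let $T$ be an $\cale$-tree in Example A, B or C. In Example B, assume that non-cyclic abelian subgroups are elliptic in $T$. In Example C, assume this of the subgroups isomorphic to some $BS(1,s)=\grp{a,t\mid tat^{-1}=a^s}$, $s\neq0$.

Then $T$, $T_c$ and $T\cc$ share a deformation space, and segments of length $3$ in $T\cc$ have finite pointwise stabilizer. In Examples A and B one has $T\cc=T_c$.
\end{thmbis}

Canonical JSJ splittings follow (Proposition \ref{canon}). The last theorem says that the tree of cylinders of a JSJ tree has a common refinement with every splitting.

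\begin{thmbis}[{\cite[Theorem 6]{GL}}]\label{compat}
In Example A, B or C, let $G$ be one-ended and let $T$ be a JSJ tree. Then $T_c$, and therefore $T\cc$, is compatible with every $\cale$-tree.
\end{thmbis}

Finite presentation, assumed in \cite{GL}, is needed only to ensure that $T$ exists. The hard case is Example B. Its proofs in \cite{GL} and in the later account \cite{JSJ} use the fact that non-abelian flexible vertex groups are surface groups, together with the analysis of small actions of surface groups on trees \cite{MS}. We need neither: we maximize the dimension of a subspace of $\Hom(G,\Q)$. So the gain for Theorem \ref{main} is one of economy, while for Theorem \ref{compat} a substantial input disappears.

\medskip

Sections \ref{prel} and \ref{secadm} fix the definitions. Section \ref{constr} contains the whole proof of Theorem \ref{main}, and uses nothing about the examples. Theorem \ref{space} is proved in Section \ref{exa} and Theorem \ref{compat} in Section \ref{comp}. The lemmas of \cite{GL} that we need are all reproved.

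\section{Preliminaries}\label{prel}

The group $G$ is finitely generated. Trees are simplicial and carry an action of $G$ without inversions. Unless we say otherwise they are minimal, so they have finitely many orbits of edges. We write $G_x$ for the stabilizer of $x$. A subgroup is \emph{elliptic} if it fixes a vertex. This is the case if it preserves a bounded subtree, or has an elliptic subgroup of finite index. See \cite{Serre} for these basic facts.

A \emph{map} between trees is equivariant, and sends vertices to vertices and edges to edge paths, possibly constant or unreduced. It is onto, by minimality. If there is a map $T\to T'$, then $T$ \emph{dominates} $T'$; this amounts to asking that subgroups elliptic in $T$ be elliptic in $T'$. Trees which dominate each other form a \emph{deformation space}.

A map is \emph{cellular} if the image of each edge is an edge or a vertex. A cellular map is a \emph{collapse} if each edge of the target comes from exactly one edge. The target is then obtained by contracting the remaining edges, and the source \emph{refines} it. Trees with a common refinement are \emph{compatible}.

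\section{Admissible relations}\label{secadm}

Let $\cale$ be a conjugation-invariant family of subgroups. An \emph{$\cale$-tree} is a tree with edge stabilizers in $\cale$. One may also prescribe subgroups $H_i$ which have to be elliptic. This condition is then part of the definition of an $\cale$-tree.

\begin{dfn}[{\cite[Definition 3.1]{GL}}]\label{adm}
An equivalence relation $\sim$ on $\cale$ is \emph{admissible} when:
\begin{enumerate}
\item it is invariant under conjugation;
\item two groups of $\cale$ are equivalent whenever one contains the other;
\item if equivalent groups $A,B$ fix vertices $a,b$ of an $\cale$-tree, then $G_e\sim A$ for all edges $e$ of $[a,b]$.
\end{enumerate}
\end{dfn}

The \emph{class} of an edge is the equivalence class of its stabilizer. A class \emph{occurs} in $T$ if it is the class of some edge of $T$.

\section{The basic construction}\label{constr}

\subsection{Cylinders as fixed sets}

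Let $T$ be an $\cale$-tree. For a class $\calc$, and a non-empty set of classes $\Sigma$, put
$$\Fix_T(\calc)=\bigcup_{A\in\calc}\Fix_T(A),\qquad \Fix_T(\Sigma)=\bigcap_{\calc\in\Sigma}\Fix_T(\calc).$$
The set $\Fix_T(\calc)$ contains every edge of class $\calc$. By axiom 3, any two of its vertices are joined by edges of class $\calc$. So \emph{it is a subtree, possibly empty, whose edges are exactly those of class $\calc$}. If $\calc$ occurs in $T$, this subtree is the \emph{cylinder} of class $\calc$. Otherwise it has at most one point.

A \emph{piece} is a non-empty intersection of one or more cylinders. Thus every piece has the form $\Fix_T(\Sigma)$. It is either a cylinder or a \emph{junction}, that is, a vertex lying in several cylinders. If $T$ is a point, we regard it as its only piece.

\begin{dfn}
The \emph{tree of cylinders} $T_c$ has the pieces of $T$ as its vertices. Two pieces are adjacent when one strictly contains the other.
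\end{dfn}

Its edges are the pairs $(x,Y)$ with $x$ a junction in a cylinder $Y$, so this agrees with \cite[Definition 4.3]{GL}.

For completeness we recall why $T_c$ is a minimal tree \cite{Gui}. It is connected because a path in $T$ changes cylinder only at junctions. An embedded cycle $x_1,Y_1,\dots,x_n,Y_n$ would give a closed path $[x_1,x_2]\cdots[x_n,x_1]$ in $T$ with no repeated edge. Finally, the pieces in an invariant subtree of $T_c$ have a connected invariant union, which must be $T$. So this subtree contains all cylinders, and hence all junctions.

\subsection{Functoriality}

Let $f:T\to T'$ be a map between $\cale$-trees, where $T'$ is not a point. If $e$ is an edge of $T$, then $G_e$ fixes $f(e)$ pointwise. By axiom 2,
\begin{equation*}
\text{all edges of $f(e)$ have the same class as $e$.}\tag{$*$}
\end{equation*}

\begin{prop}\label{key}
If $P=\Fix_T(\Sigma)$ is a piece of $T$, then $f(P)=\Fix_{T'}(\Sigma)$, and this is a piece of $T'$.
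\end{prop}

\begin{proof}
By equivariance, $P'=\Fix_{T'}(\Sigma)$ contains $f(P)$.

Suppose that $P'$ contains an edge. Then $\Sigma$ consists of one class and $P'$ is a cylinder. Each edge of $P'$ lies in some $f(e)$, and $e\subset P$ by $(*)$. Hence $f(P)=P'$.

Otherwise $P'=f(P)$ is a vertex $x'$. Assume that it is not a junction, so that all edges at $x'$ have the same class $\cald$. By the first case, $P$ is not the cylinder of class $\cald$. So $P$ meets an edge $e$ of another class. Since $\Fix_T(\cald)$ is connected, one side of $e$ has no edge of class $\cald$. Let $U$ be the union of that side with $e$. The subtree $f(U)$ contains $x'$, and by $(*)$ it contains no edge at $x'$. So $f$ is constant on $U$. The edges on which $f$ is not constant therefore lie on the other side of $e$, and their convex hull is a proper invariant subtree. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
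Set $f_c(P)=f(P)$. By Proposition \ref{key}, this is a piece and it does not depend on $f$ (both facts are obvious if $T'$ is a point). The map $f_c$ is equivariant, and it is cellular because it preserves inclusions. Clearly $\id_c=\id$ and $(g\circ f)_c=g_c\circ f_c$.

If $T$ and $T'$ share a deformation space, there are maps $f:T\to T'$ and $g:T'\to T$. The maps $g\circ f$ and $\id$ induce the same map of $T_c$, so $g_c\circ f_c=\id$. Likewise $f_c\circ g_c=\id$.
\end{proof}

In particular, $T_c$ is invariant under every automorphism of $G$ which preserves $\cale$, $\sim$, and the deformation space of $T$.

\section{Canonical splittings}\label{exa}

The arguments in this section are condensed from Sections 3, 5, 6 and 7 of \cite{GL}, except that Example C is handled more directly. From now on we are in Example A, B or C.

\subsection{Stabilizers}

Let $G_\calc$ be the stabilizer of a class $\calc$ under conjugation. It preserves $\Fix_T(\calc)$. We use three facts.
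\begin{itemize}
\item[(a)] Groups of $\cale$ are infinite, and their infinite subgroups belong to $\cale$. So inequivalent groups have finite intersection.
\item[(b)] In Examples A and B, $G_\calc$ belongs to $\calc$ and contains every group of $\calc$.
\item[(c)] In Example A, $G_\calc$ is elliptic in any $\cale$-tree in which some group of $\calc$ is elliptic.
\end{itemize}
Fact (a) is clear. In Example B, (b) holds because maximal abelian subgroups are malnormal. In Example A, (b) and (c) come from a standard property of relatively hyperbolic groups \cite{Bow2}: an infinite elementary subgroup lies in a unique maximal one, which is self-normalizing and is two-ended or conjugate to some $H_i$.

Equivalent elliptic groups $A,B$ have a common fixed vertex $c$. This follows from (c) in Example A, and from the fact that they commute in the other examples. Since $[a,b]\subset[a,c]\cup[c,b]$, axiom 3 reduces to axiom 2. The three relations are therefore admissible.

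A vertex stabilizer of $T$ fixes a junction or preserves a cylinder, so $T$ dominates $T_c$. A cylinder $Y$ of class $\calc$ has stabilizer $G_\calc$. An edge $(x,Y)$ of $T_c$ has stabilizer $G_x\cap G_\calc$, which contains the stabilizer of any edge of $Y$ at $x$. This group is thus infinite, and it belongs to $\calc$ if it belongs to $\cale$. By (a) and (b), $T\cc=T_c$ in Examples A and B.

\begin{lem}\label{axis}
If $\Fix_T(\calc)\ne\emptyset$ and $G_\calc$ is not elliptic in $T$, then $G_\calc$ contains a hyperbolic element whose axis lies in $\Fix_T(\calc)$.
\end{lem}

\begin{proof}
The subtree $\Fix_T(\calc)$ is unbounded. A long segment in it contains distinct oriented edges $e$ and $ge$ pointing the same way, so $g$ is hyperbolic. Both edges have class $\calc$, so $g\in G_\calc$. Being $g$-invariant, $\Fix_T(\calc)$ contains the axis.
\end{proof}

\subsection{The deformation space}

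\begin{proof}[Proof of Theorem \ref{space}]
We first show that $G_\calc$ is elliptic in $T$ for every class $\calc$ occurring in $T$. In Example A this is (c). In Example B, $G_\calc$ is non-cyclic abelian, or contains an edge stabilizer with finite index.

In Example C, suppose it is not. Take $g$ as in Lemma \ref{axis}, and an edge $e$ of its axis, with $G_e=\grp a$. The stabilizers of $g^{-1}e$ and $ge$ have a common fixed vertex, so one of them fixes $e$. After inverting $g$ if necessary, $gag^{-1}=a^s$ for some $s\neq0$. The increasing union of the groups $g^{-k}\grp a g^k$ is a copy of $\Z[1/s]$. It consists of elliptic elements, so it meets $\grp g$ trivially. Hence $\grp{a,g}\simeq BS(1,s)$. This group is not elliptic, contrary to the hypothesis.

There is thus a map $T_c\to T$. By (a), it is constant on the edges whose stabilizer is not in $\cale$, so it factors through $T\cc$. The three trees therefore dominate one another.

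The edges of $T\cc$ of a given class all contain the image of the corresponding cylinder vertex. So a segment of length 3 has edges in two classes, and (a) applies.
\end{proof}

\subsection{JSJ splittings}

Fix a family of allowed edge groups, and possibly subgroups required to be elliptic. A subgroup is \emph{universally elliptic} if it is elliptic in all allowed trees. A \emph{JSJ tree} is an allowed tree which has universally elliptic edge stabilizers and dominates all other such trees.

In Theorem \ref{compat}, the allowed edge groups are the subgroups of groups of $\cale$. When $G$ is one-ended, edge stabilizers are infinite, so the allowed trees are exactly the $\cale$-trees.

The next statement gives Theorems 4 and 5 of \cite{GL}. Those theorems also take the existence of the JSJ trees involved from elsewhere; see \cite[Section 9]{JSJ}.

\begin{prop}\label{canon}
Let $G$ be one-ended, as in Example A (resp.\ B), and work relative to the $H_i$'s (resp.\ to the non-cyclic abelian subgroups). Suppose that there is a JSJ tree over elementary (resp.\ abelian) subgroups. Then there is one which is invariant under the automorphisms preserving the conjugacy classes of the $H_i$'s (resp.\ under all automorphisms). The same holds over virtually cyclic subgroups.
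\end{prop}

\begin{proof}
Let $T$ be a JSJ tree. Its deformation space is invariant. By Theorems \ref{main} and \ref{space}, $T_c$ is an invariant tree in this space. For $\calc$ occurring in $T$, the group $G_\calc$ is either required to be elliptic, or contains an edge stabilizer of $T$ with finite index. So edge stabilizers of $T_c$ are universally elliptic.

In the virtually cyclic case, collapse the edges of $T_c$ whose stabilizer is not virtually cyclic. Any map $T_c\to T$ factors through this collapse, so the deformation space is unchanged.
\end{proof}

\section{Compatibility}\label{comp}

In this section $G$ is one-ended. Our plan is that of \cite[Proposition 8.3]{GL}, which covers Examples A and C. The new step is Proposition \ref{junction} in Example B.

\subsection{Blowing up}

Let $R$ and $S$ be trees. Suppose we have chosen, equivariantly, a subtree $S_v\subset S$ for each vertex $v$ of $R$, and a vertex $s_e\in S_v\cap S_w$ for each edge $e=vw$. Take the disjoint union of the trees $\{v\}\times S_v$, and for each $e=vw$ add an edge from $(v,s_e)$ to $(w,s_e)$. This gives a tree, possibly not minimal, whose first projection is a collapse onto $R$ and whose second projection is a cellular map to $S$. The two lemmas below are known \cite[Section 2]{JSJ}, \cite[Proposition 8.1]{GL}.

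\begin{lem}\label{blow}
Let $R,S$ be $\cale$-trees, with edge stabilizers of $R$ elliptic in $S$. Then both are dominated by an $\cale$-tree whose classes all occur in $R$ or $S$.
\end{lem}

\begin{proof}
Blow up $R$ with $S_v=S$ and $s_e$ fixed by $G_e$, and pass to a minimal subtree. Subgroups elliptic in both $R$ and $S$ remain elliptic. Each edge stabilizer is infinite by one-endedness, and fixes an edge of $R$ or $S$. We conclude by (a) and axiom 2.
\end{proof}

\begin{lem}\label{dom}
If $f:R\to S$ is a map between $\cale$-trees, then $R_c$ is compatible with $S$.
\end{lem}

\begin{proof}
Blow up $R_c$ with $S_P=f(P)$ and $s_{(x,Y)}=f(x)$. An edge of $S$ lies in $f(P)$ for exactly one piece $P$, the cylinder of the same class. So the second projection is also a collapse.
\end{proof}

\subsection{Universal compatibility}

Fix a JSJ tree $T$. Let $\calt$ be the set of $\cale$-trees whose classes all occur in $T$.

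\begin{prop}\label{junction}
Stabilizers of junctions of $T$ are elliptic in every $X\in\calt$.
\end{prop}

\begin{proof}
In Examples A and C, a group equivalent to a universally elliptic one is universally elliptic, by (c) or by commensurability. So $T$ dominates $X$.

In Example B, junctions have non-abelian stabilizers and cylinders have abelian ones. Hence an $\cale$-tree and its tree of cylinders have the same non-abelian elliptic subgroups. Let $W(X)\subset\Hom(G,\Q)$ be the space of homomorphisms vanishing on all non-abelian subgroups which are elliptic in $X$. It has finite dimension, and can only grow when $X$ is replaced by a tree dominating it. We may therefore assume that
$$W(X')=W(X)\quad\text{for all $X'\in\calt$ dominating $X$.}$$
We show that $X_c$ then has universally elliptic edge stabilizers. This suffices: $T$ will dominate $X_c$, so its non-abelian vertex stabilizers will be elliptic in $X$.

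Suppose that an edge stabilizer $A=G_x\cap G_\calc$ of $X_c$ is not elliptic in some $\cale$-tree $S$. The class $\calc$ occurs in $T$, so $\Fix_S(\calc)\neq\emptyset$. Lemma \ref{axis} gives an axis $\ell\subset\Fix_S(\calc)$, on which the abelian group $G_\calc$ acts by translations. Some $a\in A$ acts non-trivially on $\ell$. After collapsing the edges of $S$ whose class does not occur in $T$, we may assume $S\in\calt$; this does not affect $\ell$.

Orient an edge $e\subset\ell$. For $h\in G$ and a vertex $z$ of $S$, let $\phi(h)$ be the number of translates of $e$ crossed by $[z,hz]$, counted with signs. This is a homomorphism independent of $z$. It vanishes on elliptic elements, so $\phi\in W(S)=W(S_c)$. If $he\subset\ell$, then $he$ has class $\calc$, so $h\in G_\calc$ and $he$ points the same way as $e$. Taking $z\in\ell$ with $e\subset[z,az]$, we get $\phi(a)\ne0$. Since $a\in G_x$, we have $\phi\notin W(X)$.

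On the other hand, each edge stabilizer of $X$ lies in $G_\cald$ for some class $\cald$ occurring in $T$. This group preserves $\Fix_S(\cald)$, which is non-empty, hence a point or a cylinder. So it is elliptic in $S_c$. As $S_c\in\calt$, Lemma \ref{blow} gives $X'\in\calt$ dominating $X$ and $S_c$. Then $\phi\in W(X')=W(X)$, a contradiction.
\end{proof}

The use of $\Hom(G,\Q)$ to control abelian subgroups in splittings is familiar from the theory of limit groups \cite{Sela}.

\begin{proof}[Proof of Theorem \ref{compat}]
Let $S$ be an $\cale$-tree. By Lemma \ref{blow}, some $\cale$-tree $R$ dominates $T$ and $S$. By Lemma \ref{dom}, $R_c$ is compatible with $S$. It remains to show that, for $f:R\to T$, the cellular surjection $f_c:R_c\to T_c$ is a collapse.

Let $(x_1,Y_1)$ and $(x_2,Y_2)$ be edges mapping onto the same edge $(x,Y)$. By $(*)$, $Y_1$ and $Y_2$ have the class of $Y$, so they are equal. Let $\pi:R\to X$ collapse the edges whose class does not occur in $T$. By Proposition \ref{junction}, $G_x$ fixes a vertex $z$ of $X$. Each $G_{x_i}$ is contained in $G_x$, so it fixes both $z$ and $\pi(x_i)$. It fixes no edge of $X$, because it contains two inequivalent groups. Hence $\pi(x_1)=z=\pi(x_2)$. Since $\pi$ is injective on $Y_1$, we get $x_1=x_2$.
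\end{proof}

\end{document}
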